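# The LBK theorem to all powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** At the $q$-th subleading power, the soft expansion of a one-photon amplitude in massive QED contains terms $\omega^{q-1}\ln^j\omega$ with $j\le q$. We show that for every $q$, and to all orders in $\alpha$, the coefficients with $j=q$ and $j=q-1$ are fixed by the non-radiative amplitude and by the masses, charges and magnetic moments of the external particles. Two explicit recursions generate them. The cases $q=0,1$ form the all-order Low-Burnett-Kroll (LBK) theorem. The result is optimal, because the coefficient with $j=q-2$ is structure dependent for every $q\ge2$. For the electron-line corrections to muon-electron scattering, the unpolarised non-radiative squared amplitude determines the two highest logarithms at each power.

## 1 Introduction

Precision calculations in QED require control of radiative amplitudes at small photon energy $\omega$. Soft theorems provide this control in terms of the simpler process without the photon.

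At leading power (LP) the relation is an eikonal factor without loop corrections [1]. At next-to-leading power (NLP) it was found by Low, Burnett and Kroll [2,3]. It was extended to one loop in [4] and to all orders by Engel [5], who showed that the soft function is one-loop exact. Several photons were treated in [6]. Beyond NLP, emission from inside the hard process is no longer fixed by gauge invariance. Only part of the amplitude then factorises, even at tree level [7,8].

A separate line of work concerns the highest logarithm at each power, $\omega^{q-1}\ln^q\omega$. Its coefficient was calculated for $q=1$ in [9,10] and for $q=2$ in [11]. The classical, retarded counterpart is known for all $q$ [12]. In the quantum theory the general term has been the subject of conjectures [13,14], in which all lower logarithms are assigned to a non-universal remainder. In gravity, an $\omega\ln\omega$ term was derived classically in [15] and conjectured for one-loop amplitudes in [10].

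Here we show that the LBK data determine the entire second tower, $\omega^{q-1}\ln^{q-1}\omega$, together with the first, and we give both explicitly. To our knowledge, neither the universality nor the form of the second tower has been established before. It involves derivatives of the non-radiative amplitude, spin, recoil and the logarithmic polarisabilities of a point charge.

The derivation uses several known ideas. Exponentiation along worldlines beyond the eikonal approximation goes back to [16], and asymptotic trajectories were used in [9,12]. The extraction of leading logarithms from one-loop graphs is due to [17], and its formulation through unitarity cuts to [18].

Section 2 recalls the NLP theorem. Section 3 introduces the effective theory and identifies the graphs that produce the two towers. Sections 4 and 5 evaluate them. The theorem is stated in Section 6 and applied in Section 7, and Section 8 concludes. Two calculations are given in appendices.

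## 2 The LBK theorem at next-to-leading power

We consider $n$ massive, stable particles of spin $0$ or $\frac12$, and one photon with momentum $k$ and polarisation $\varepsilon$. The photon is the only massless field, and there are no hard external photons. The energy $\omega$ is much smaller than every other scale. The hard kinematics is generic, so thresholds are excluded.

All particles are taken as outgoing, with momenta $p_a=m_av_a$ and charges $Q_a$, where $\sum_aQ_a=0$ and $Q_a^2=4\pi\alpha$ for a lepton. For an incoming particle both $p_a$ and $Q_a$ change sign. Using crossing and charge conjugation, we write the non-radiative amplitude as $\mathcal A_n=(\prod_a\bar u_a)H(p)$. We abbreviate

$$
f(x,y)=k\cdot x\;\varepsilon\cdot y-\varepsilon\cdot x\;k\cdot y,\qquad
w_{ab}=-v_a\cdot v_b,\qquad u_{ab}=v_b+w_{ab}v_a,\qquad
\kappa_{ab}=\frac{Q_aQ_b}{4\pi^2m_a}.
\tag{2.1}
$$

With $\rho=1+2w\sigma+\sigma^2$ and $w=\cosh\chi$, let

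$$
r=\int_0^\infty\frac{d\sigma}{\rho}=\frac{\chi}{\sinh\chi},\qquad
\eta=\int_0^\infty\frac{2\,d\sigma}{\rho^2}=\frac{w-r}{w^2-1}=\frac{d(wr)}{dw},\qquad
\bar\eta=\int_0^\infty d\sigma\,\frac{1+\ln\rho}{\rho^2}.
\tag{2.2}
$$

One incoming and one outgoing particle have $w\ge1$. Other pairs have $w<-1$, and the functions are then evaluated at $w-i0$.

In $d=4-2\epsilon$ dimensions, with $\overline{\rm MS}$ scale $\mu$, the infrared poles exponentiate [1]:

$$
\mathcal A=Z\hat{\mathcal A},\qquad Z=e^{K/2\epsilon},\qquad
K=-\frac1{4\pi^2}\sum_{a<b}Q_aQ_b\,\big[w_{ab}\,r(w_{ab})-1\big].
\tag{2.3}
$$

Hatted quantities are finite, and $H=Z\hat H$. Writing $\partial_a=\partial/\partial p_a$, we define

$$
c_a=\partial_aK=\sum_{b\ne a}\kappa_{ab}\,\eta(w_{ab})\,u_{ab},\qquad
\bar c_a=\sum_{b\ne a}\kappa_{ab}\,\bar\eta(w_{ab})\,u_{ab},
\tag{2.4}
$$

$$
t=\ln\frac{2\omega}{\mu},\qquad t_a=\ln\frac{-2k\cdot v_a-i0}{\mu},\qquad \zeta_a=c_at_a-\bar c_a .
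\tag{2.5}
$$

Let $\delta_a$ be the physical anomalous magnetic moment and $V_a(\varepsilon,k)=\not\!\varepsilon\,(1+\delta_a\!\not\!k/2m_a)$. Low's amplitude is

$$
\Psi_{\rm Low}=\sum_aQ_a\Big(\prod_b\bar u_b\Big)\left[\frac{V_a(\varepsilon,k)(\not\!p_a+\not\!k+m_a)}{2k\cdot p_a}+\frac{f(\partial_a,v_a)}{k\cdot v_a}\right]\hat H .
\tag{2.6}
$$

For spin $0$ the first term in the bracket is $\varepsilon\cdot v_a/k\cdot v_a$. At amplitude level, the result of [5], including its magnetic term, reads

$$
\hat{\mathcal A}_{n+1}=\Psi_{\rm Low}+\sum_aQ_a\frac{f(\zeta_a,v_a)}{k\cdot v_a}\,\hat{\mathcal A}_n+\text{higher powers}.
\tag{2.7}
$$

As usual, $\hat H$ is continued smoothly off the non-radiative phase space and evaluated at the radiative momenta.

We expand in $k$ at fixed $p_a$ and denote the term of order $\omega^{q-1}$ by $\hat{\mathcal A}^{(q)}_{n+1}$. A further expansion of the $p_a$ in $\omega$ raises powers without adding logarithms. It therefore never moves a lower logarithm into the two highest towers.

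## 3 One-photon radiation at all powers in the effective theory

### 3.1 Framework

We use the Abelian heavy-particle effective theory of [5], in the covariant form also used in [10]. Each fermion leg has the Lagrangian

$$
\mathcal L_a=\bar\psi_a\Big(i\not\!\!D-m_a-\frac{Q_a\delta_a}{4m_a}\sigma^{\mu\nu}F_{\mu\nu}+\dots\Big)\psi_a ,\qquad D=\partial+iQ_aA .
\tag{3.1}
$$

After field redefinitions, the omitted operators contain at least two field strengths. The hard vertex sits at the origin. It consists of $H$, with momenta replaced by symmetrised covariant derivatives, and of operators with explicit field strengths. There are also photon self-interactions with at least four field strengths. Contact interactions between different legs give scaleless transverse integrals and can be dropped. We call all couplings other than $m_a,Q_a,\delta_a$ and $H$ *structure couplings*.

The derivation is perturbative and rests on two standard properties.

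* **Factorisation.** The soft expansion is reproduced by this theory, with every integrand expanded for soft loop momenta [19]. Scaleless integrals vanish.
* **Finiteness.** For arbitrary renormalised couplings, and arbitrary momentum entering the hard vertex, local counterterms leave only the poles $Z$ of (2.3).

Since $k$ is the only soft scale, a graph with $L$ soft loops is proportional to $e^{-2L\epsilon t}$ times an integer power of $\omega$.

### 3.2 Counting soft loops

We first place the process in a background field $A$. Define the *grade* of a term as its number of inverse hard scales minus its number of photon fields.

Write the outgoing wave of leg $a$ as $e^{iW_a}\varphi_a$, where

$$
\pi_a^2=m_a^2,\qquad \pi_a=\partial W_a-Q_aA,\qquad W_a\big|_{A=0}=p_a\cdot x .
\tag{3.2}
$$

The first equation is $2p_a\cdot(\pi_a-p_a)+(\pi_a-p_a)^2=0$. Iterating it shows that the term of $W_a$ with $i$ photons scales as $m_a^{1-i}$. Thus $W_a$ and $\pi_a$ have grade $-1$.

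Multiply the wave equation by $i\not\!\!D+m_a$. The terms of grade $-2$ cancel by (3.2). After division by $m_a$, the remainder expresses $v_a\cdot\partial\varphi_a$ through operators of grade at least $0$ acting on $\varphi_a$. Each of these operators contains a photon field or an inverse mass, so the equation can be solved by iteration. The structure couplings first occur at grade $1$, as in $F^2/m_a^3$.

It follows that $\varphi_a$ has only non-negative grades. Its grade-zero part $\varphi_{a,0}$ involves no couplings other than $m_a,Q_a,\delta_a$. The same holds for spin $0$.

At the hard vertex, an explicit field strength raises the grade. So does a derivative acting on $\varphi_a$ or $\pi_a$. Hence

$$
\mathcal A_n[A]=e^{i\sum_aW_a(0)}\sum_{g\ge0}U_g[A],\qquad
U_0=\Big(\prod_a\varphi_{a,0}(0)\Big)H\big(\pi(0)\big),
\tag{3.3}
$$

where $U_g$ has grade $g$.

Now contract the photon fields, leaving one external. This gives graphs with $V_W$ vertices $iW_a$, with $V_\gamma$ photon self-interactions, and with $V_U\in\{0,1\}$ vertices $U$. Here $V_U=0$ means that no photon is attached to $U$, which then equals $\mathcal A_n$. A connected component without the external photon is scaleless, so only connected graphs contribute.

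Let a graph have $I$ internal photons and $\ell$ independent cycles. Let $g$ be the total grade of its $U$ vertex and photon vertices. A photon vertex with $i\ge4$ legs has grade at least $i-4$, so $g\ge0$. We have

$$
q=2I+1-V_W+g,\qquad L=I-V_\gamma,\qquad \ell=I-V_W-V_\gamma-V_U+1 ,
$$

and therefore

$$
q-L=\ell+V_U+2V_\gamma+g .
\tag{3.4}
$$

This has three consequences.

1. At power $q$ there are at most $q$ soft loops.
2. The graphs with $L=q$ are trees of $W$ vertices, multiplied by $\mathcal A_n$.
3. The graphs with $L=q-1$ are either graphs of $W$ vertices with one cycle, or trees containing $U_0$.

In the last case, expand $H(\pi)$ in $\pi_a-p_a$. In a tree, the branches attached to different factors $\pi_a-p_a$ are disjoint, and only one of them can contain the external photon. The others are scaleless. Thus at most one derivative of $H$ occurs.

We now divide by $Z$ and use $Z^{-1}\partial_aH=\partial_a\hat H+(c_a/2\epsilon)\hat H$. Treating $\hat H$ and $\delta_a$ as independent of $\alpha$, we obtain

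$$
\hat{\mathcal A}_{n+1}^{(q)}=P_q\,\hat{\mathcal A}_n+R_q+(\text{terms with }L\le q-2).
\tag{3.5}
$$

Here $P_q$ collects the trees with $L=q$ and the trees with $L=q-1$ that contain $c_a/2\epsilon$. It is of relative order $\alpha^q$. The other graphs with $L=q-1$ form $R_q$, which is of relative order $\alpha^{q-1}$. Neither contains a structure coupling.

### 3.3 From soft loops to logarithms

Call a sum $X=\sum_{L=0}^NX_L(\epsilon)e^{-2L\epsilon t}$ with meromorphic coefficients *regular* if it has no pole at $\epsilon=0$ for any $t$.

**Lemma 1.** If $X$ is regular, then

$$
T_j=(-2\epsilon)^j\sum_{L\ge j}\binom LjX_L
\tag{3.6}
$$

is finite, and $X\to\sum_{j=0}^NT_j(0)\,t^j$ as $\epsilon\to0$. Moreover,

$$
X_0=\frac{T_N(0)}{(2\epsilon)^N}+O(\epsilon^{1-N}),\qquad
X_1=-\frac{N\,T_N(0)}{(2\epsilon)^N}+O(\epsilon^{1-N}).
\tag{3.7}
$$

*Proof.* Substituting $e^{-2\epsilon t}=1-2\epsilon\vartheta$ gives $X=\sum_jT_j\vartheta^j$. Since $\vartheta\to t$, evaluation at $N+1$ distinct values of $t$ gives a Vandermonde system that stays invertible at $\epsilon=0$. The $T_j$ are therefore finite. Equation (3.7) follows from the inverse relation $X_L=(-1)^L\sum_{j\ge L}\binom jL T_j/(2\epsilon)^j$. ∎

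By (3.6), the coefficients of $t^q$ and $t^{q-1}$ in (3.5) depend only on $P_q$ and $R_q$. This proves their universality. The next two sections calculate them.

## 4 The soft contribution

### 4.1 Classical trajectories

By (3.2), $W_a$ is the Hamilton-Jacobi function of a point charge. Its variation with respect to $A$ is the current of a trajectory obeying the Lorentz force law. The sum of trees is thus the current of the self-consistent classical solution, with fields propagated by the Feynman propagator.

We rotate positions as $x=-iY$, evaluate the integrals for $w_{ab}>-1$ and $k\cdot v_a<0$, and continue analytically. The trajectories are $Y_a(\tau)=v_a\tau+z_a(\tau)$ with $\tau>0$. In terms of their current $j$, the equations of motion and the emission factor are

$$
m_a\ddot Y_a^\mu=Q_a\big(\partial^\mu B^\nu-\partial^\nu B^\mu\big)(Y_a)\,\dot Y_{a\nu},\qquad
B^\mu=G*j^\mu,\qquad S=-j\big[\varepsilon\,e^{k\cdot Y}\big].
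\tag{4.1}
$$

Here $j[\phi]=\sum_aQ_a\int dY_a\cdot\phi(Y_a)$, and

$$
G(Y)=N_\epsilon\frac{(\bar\mu^2Y^2)^\epsilon}{4\pi^2Y^2},\qquad
\bar\mu=\tfrac12\mu e^{\gamma_E},\qquad N_\epsilon=\Gamma(1-\epsilon)e^{-\epsilon\gamma_E}=1+O(\epsilon^2).
$$

All quantities are expanded in inverse masses, with $z_a=\sum_{q\ge1}z_a^{(q)}$.

Suppose that trajectory $a$ starts at $y_a$ and is joined to the origin by a straight segment. To first order in $y_a$, this multiplies the field-dependent factor $e^{iW_a}$ by $1+y_a\cdot(\pi_a-p_a)$. Therefore $P_q$ consists exactly of the terms with $L=q$ and $L=q-1$ in $S^{(q)}$, provided that

$$
y_a=\frac{c_a}{2\epsilon}.
\tag{4.2}
$$

Inserting straight lines on the right of (4.1) and integrating twice gives

$$
z_a^{(1)}=y_a+N_\epsilon\frac{(\bar\mu\tau)^{2\epsilon}}{2\epsilon(2\epsilon-1)}\sum_{b\ne a}\kappa_{ab}u_{ab}\;2(1-\epsilon)\!\int_0^\infty\! d\sigma\,\rho^{\epsilon-2}.
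\tag{4.3}
$$

The pole cancels against (4.2), and in four dimensions

$$
z_a^{(1)}=-c_a\ln(\bar\mu\tau)-\bar c_a .
\tag{4.4}
$$

Since $S^{(1)}=-\sum_aQ_a\int d\tau\,e^{\tau k\cdot v_a}f(z_a^{(1)},v_a)$, this gives the second term of (2.7). Before expansion in $\epsilon$, the second term of (4.3) gives the soft function of [5]. The two integrals used there correspond to the two terms on the right of the identity

$$
2(1-\epsilon)(w^2-1)\int_0^\infty d\sigma\,\rho^{\epsilon-2}=w-(1-2\epsilon)\int_0^\infty d\sigma\,\rho^{\epsilon-1}.
$$

### 4.2 The recursion in four dimensions

At higher orders the current diverges at $\tau=0$. We cut it off in a way that preserves current conservation:

$$
j_{\tau_0}[\phi]=\sum_aQ_a\left[\int_0^1ds\;Y_a(\tau_0)\cdot\phi\big(sY_a(\tau_0)\big)+\int_{\tau_0}^\infty d\tau\;\dot Y_a\cdot\phi(Y_a)\right].
\tag{4.5}
$$

**Definition of $\mathcal S$.** Set $\epsilon=0$ in (4.1) and start from (4.4). At each order in the inverse masses, take $j$ to be the constant term in the small-$\tau_0$ expansion of (4.5) in powers of $\tau_0$ and $\ln(\bar\mu\tau_0)$. In the self-field, take Hadamard's finite part (Pf) at coincident points. For $q\ge2$, impose $z_a^{(q)}\to0$ as $\tau\to\infty$. Call the resulting emission factor $\mathcal S=\sum_q\mathcal S^{(q)}$.

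The force at order $q$ involves only lower orders, and $z_a^{(q)}$ is $\tau^{1-q}$ times a polynomial in $\ln\bar\mu\tau$. The integrals along the trajectories all follow by differentiation and continuation from

$$
\int_0^\infty\! d\tau\,\tau^{s-1}e^{-E\tau}=\frac{\Gamma(s)}{E^s},\qquad
\int_0^\infty\!\frac{d\sigma\,\sigma^s}{\rho}=\frac{\pi\sinh s\chi}{\sin\pi s\,\sinh\chi},\qquad
{\rm Pf}\!\int_0^\infty\!\frac{d\sigma\,\sigma^s}{\tau-\sigma}=\pi\tau^s\cot\pi s .
\tag{4.6}
$$

Finite parts with logarithms are Laurent coefficients of these expressions at integer $s$. No new type of integral appears at any order.

**Lemma 2.** The coefficients of $t^q$ and $t^{q-1}$ in $\mathcal S^{(q)}$ are those that (3.6) assigns to $P_q$.

*Proof.* We show by induction that the $d$-dimensional solution with (4.2) becomes regular, and tends to the solution just defined, once conserved counterterms supported at the origin are added to $j$. For trajectories, regularity refers to sums of powers $(\bar\mu\tau)^{2L\epsilon}$.

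Suppose that $z^{(1)},\dots,z^{(q)}$ are regular. For $q=1$ this is (4.4). Then $j_{\tau_0}$ is regular and conserved through order $q$. At order $q$ its derivative has the small-$\tau_0$ expansion

$$
\tau_0\frac{\partial j_{\tau_0}}{\partial\tau_0}\sim\sum_{i\in\mathbb Z}\tau_0^i\sum_Lb_{iL}\,(\bar\mu\tau_0)^{2L\epsilon}.
$$

The $b_{iL}$ are conserved distributions supported at the origin, and each sum over $L$ is regular. Also $b_{00}=0$, because the terms with $L=0$ come from straight lines. Integration gives

$$
j_{\tau_0}\sim j_{\rm dim}+\sum_{(i,L)\ne(0,0)}b_{iL}\frac{\tau_0^i(\bar\mu\tau_0)^{2L\epsilon}}{i+2L\epsilon},
$$

where $j_{\rm dim}$ is the dimensionally regularised current.

For $i\ne0$ the sum over $L$ is a convergent integral of a regular expression, taken from $0$ or from $\infty$. It is regular and has no constant term in the limit. For $i=0$ the same is true after subtracting the value at $\bar\mu\tau_0=1$. Consequently

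$$
j_{\rm dim}+\sum_{L\ge1}\frac{b_{0L}}{2L\epsilon}
\tag{4.7}
$$

is regular and tends to the constant term of (4.5).

The field of this current is regular on the trajectories. Indeed, the propagator is smooth between different rays, and the integrals for the field strength converge at infinity. On a single ray its singularities have the form $|\tau-\tau'|^{2\epsilon}(\tau-\tau')^{-i}$. These distributions are holomorphic at $\epsilon=0$ and reduce there to Pf. Hence $\ddot z^{(q+1)}$ is $\tau^{-q-2}$ times a regular sum. The two integrations from infinity converge for $q\ge1$, so $z^{(q+1)}$ is regular. This completes the induction.

By dimensional analysis, the counterterm in (4.7) is a polynomial of degree $q-1$ in momentum space. A conserved constant vector vanishes, so counterterms start at $q=2$. They have $L=0$. Since $q-L$ is additive under insertions, they contribute only to terms with $L\le q-2$. Lemma 1 now gives the claim. ∎

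## 5 The hard contribution

It remains to find the contribution of $R_q$. It is of order $\alpha^{q-1}t^{q-1}$, so it has one logarithm for each power of $\alpha$. By (3.7), such terms can be read off from the leading poles of the hard region.

Since $R_q$ does not contain structure couplings, we may set their renormalised values to zero. Their bare values are then pure counterterms. At order $\alpha^N$ the amplitude has at most $N$ soft loops. Let $\Psi_N$ be its coefficient of $t^N$, summed over all powers, and define

$$
\Psi(t)=\sum_N\Psi_N\,t^N .
$$

In particular, $\Psi(0)$ is the tree amplitude, which equals $\Psi_{\rm Low}$ through NLP.

Let $\mathcal A^{[L]}$ be the part of the unsubtracted radiative amplitude with $L$ soft loops. We write $\simeq$ for equality of all terms $\alpha^N/\epsilon^N$. Equation (3.7) gives

$$
\mathcal A^{[0]}\simeq e^{tK}\Psi(t)\Big|_{t=1/2\epsilon},\qquad
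\mathcal A^{[1]}\simeq-t\,e^{tK}\frac{d\Psi}{dt}\Big|_{t=1/2\epsilon}.
\tag{5.1}
$$

Unitarity gives a second expression for $\mathcal A^{[1]}$. A one-loop graph has a scale only if the external photon is attached to some leg $a$, and that scale is $k\cdot v_a$. At each power, the sum $\mathcal A_a^{[1]}$ of these graphs is $(-k\cdot v_a-i0)^{-2\epsilon}$ times a rational function of $k$.

Take $a$ outgoing and all $w_{ab}>1$; other regions follow by continuation. The discontinuity in $k\cdot v_a$ is the cut through the virtual photon and leg $a$:

$$
\big(1-e^{-4\pi i\epsilon}\big)\,\mathcal A_a^{[1]}(p,k)=i\int d\Phi_a\;C_a^{[0]}\,\mathcal A^{[0]}(p',k').
\tag{5.2}
$$

Here $p_a'+k'=p_a+k$, the other momenta are unchanged, and intermediate spins and polarisations are summed. The factor $C_a^{[0]}$ is the on-shell Compton amplitude without soft loops, including counterterms.

The masses make the phase-space integral finite. For the leading poles we can therefore use

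$$
\int d\Phi_a=\frac{k\cdot p_a}{4\pi(p_a+k)^2}\,\langle\,\cdot\,\rangle_a ,
\tag{5.3}
$$

where $\langle\,\cdot\,\rangle_a$ averages over the direction of $k'$ in the rest frame of $p_a+k$.

Write $C_a^{[0]}\simeq C_a(1/2\epsilon)$ with $C_a(t)=\sum_NC_{a,N}t^N$. Combining (5.1)–(5.3) gives

$$
\frac{d\Psi(t;p,k)}{dt}=-\sum_a\frac{k\cdot p_a}{8\pi^2(p_a+k)^2}\Big\langle C_a(t)\;e^{t[K(p')-K(p)]}\;\Psi(t;p',k')\Big\rangle_a .
\tag{5.4}
$$

The first term of the kernel is the Born amplitude. For spin $\frac12$ it is

$$
C_{a,0}=-Q_a^2\,\bar u(p_a)\left[\frac{V(\not\!p_a+\not\!k+m_a)V'}{2p_a\cdot k}-\frac{V'(\not\!p_a-\not\!k'+m_a)V}{2p_a\cdot k'}\right]u(p_a'),
\tag{5.5}
$$

with $V=V_a(\varepsilon,k)$ and $V'=V_a(\varepsilon',-k')$. For spin $0$ it is (A.2). Appendix A shows that

$$
C_{a,1}=\frac{2Q_a^4}{3\pi^2m_a^2}\big(\mathbf E\cdot\mathbf E'+\mathbf B\cdot\mathbf B'\big)+O(\omega^3),\qquad
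C_{a,N}=O(\omega^{N+2})\quad(N\ge2).
\tag{5.6}
$$

Here $\mathbf E=k^0\boldsymbol\varepsilon$ and $\mathbf B=\mathbf k\times\boldsymbol\varepsilon$ in the rest frame of the particle, and similarly for the primed photon.

To see which parts of (5.4) are needed, assign to each term its power minus its degree in $t$. The prefactor raises the power by at least one, and integration raises the degree by one. In the exponential, each $t$ comes with at least one power of $\omega$. The assigned number therefore never decreases under iteration.

We need the terms for which this number is at most one. By (5.6), they are obtained from

$$
C_a(t)=C_{a,0}+t\,C_{a,1},\qquad \Psi(0)=\Psi_{\rm Low},
\tag{5.7}
$$

with $C_{a,0}$ kept through $O(\omega)$ and $C_{a,1}$ at its leading order.

The iteration stops after $q$ steps at power $q$. Each term has a denominator in at most one of the products $k\cdot v_b$. All angular averages thus reduce to rational functions and to $r(w_{ab})$. They are evaluated for $w_{ab}>1$ and continued as in Section 2.

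## 6 The LBK theorem to all powers

Let $\mathcal S^{(q)}$ be defined as in Section 4.2. Let $\Psi^{(q)}_N$ be the coefficient of $t^N$ at power $q$ in the solution of (5.4) with (5.7), and set $\Psi_{-1}=0$.

**Theorem.** In the setting of Sections 2 and 3.1, for every $q\ge0$ and to all orders in $\alpha$, the amplitude $\hat{\mathcal A}_{n+1}^{(q)}$ is a polynomial in $t$ of degree at most $q$, and

$$
\boxed{\;\hat{\mathcal A}_{n+1}^{(q)}=\mathcal S^{(q)}\,\hat{\mathcal A}_n+t^{\,q-1}\,\Psi_{q-1}^{(q)}+O\big(\omega^{q-1}t^{\,q-2}\big).\;}
\tag{6.1}
$$

The remainder is absent for $q\le1$. The formula holds for arbitrary polarisations. It is evaluated with the exact non-radiative amplitude and the physical magnetic moments, and it contains at most one derivative of that amplitude.

*Proof.* The degree bound follows from (3.4) and Lemma 1. By (3.5) and (3.6), the two highest coefficients come from $P_q\hat{\mathcal A}_n$ and $R_q$. Lemma 2 identifies the contribution of $P_q$ with that of $\mathcal S^{(q)}$.

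In the theory of Section 5, $R_q$ is the complete term with $L=q-1$ at order $\alpha^{q-1}$ and power $q$. By Lemma 1, its contribution to $T_{q-1}$ is finite and tends to $\Psi^{(q)}_{q-1}$. This is an identity for arbitrary $\hat H$ and $\delta_a$. We may therefore insert their all-order values. ∎

For $q=0,1$ the theorem is (2.7). Section 7.1 shows that the degree $q$ is attained. It also shows that the remainder depends on structure couplings for every $q\ge2$, so the same data cannot determine a third tower.

## 7 Applications

### 7.1 A case solvable at all powers

Let a very heavy particle of charge $Q$ decay into a scalar of charge $Q$ and mass $m$, plus neutral particles, with constant $\hat H$. We use the rest frame of the scalar and the photon, and work to first order in the velocity $\mathbf V$ of the parent. Then $\Psi_{\rm Low}=Q\,(\boldsymbol\varepsilon\cdot\mathbf V/\omega)\hat{\mathcal A}_n$ is a pure electric dipole wave. Put

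$$
x=\frac{Q^2\omega}{6\pi^2m}.
$$

Since $K(p')-K(p)=O(\mathbf V)$, the exponential in (5.4) can be dropped. The recoil term of (A.2) and the term $\mathbf B\cdot\mathbf B'$ average to zero. The structure $\boldsymbol\varepsilon\cdot\boldsymbol\varepsilon'$ acts as the number $2/3$. Therefore

$$
\frac{d\ln\Psi}{dt}=x\Big(1-\frac\omega m\Big)-2x^2\frac\omega m\,t .
\tag{7.1}
$$

For $\mathcal S$, the values $\eta(1)=2/3$ and $\bar\eta(1)=5/9$ give $\mathcal S^{(1)}=x\,(t-i\pi-\frac56)\,\mathcal S^{(0)}$. Linearising (4.1) around the straight line gives, for $q\ge1$,

$$
m\,\ddot z^{(q+1)}(\tau)=-\frac{Q^2}{\pi^2}\,{\rm Pf}\!\int_0^\infty\frac{z^{(q)}(\tau')\,d\tau'}{(\tau-\tau')^4}.
$$

By (4.6), this maps $\tau^s$ to $(x/\omega)\,\pi s\cot(\pi s)\,\tau^{s-1}$. After the Laplace transform it becomes

$$
\tan(\pi\partial_t)\,\mathcal S^{(q+1)}=\pi x\,\mathcal S^{(q)},
\tag{7.2}
$$

where $\partial_t$ acts only on the logarithms. For the two highest logarithms, the tangent can be replaced by its argument. Both towers then sum to

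$$
\hat{\mathcal A}_{n+1}=Q\,\frac{\boldsymbol\varepsilon\cdot\mathbf V}{\omega}\,\hat{\mathcal A}_n\;e^{xt}\left[1-\Big(\frac56+i\pi\Big)x-\frac\omega m\big(xt+x^2t^2\big)\right]+\text{lower towers}.
\tag{7.3}
$$

This example provides two all-order checks. First, the independent recursions (7.1) and (7.2) give the same leading tower $e^{xt}$. Second, (7.2) is solved by $e^{\gamma(t-i\pi)}$ with $\tan\pi\gamma=\pi x$. For unit charge its phase is $-\arctan(2\alpha\omega/3m)$. This is the classical Thomson phase shift including radiation damping, as Watson's theorem [20] requires.

Now set $\mathbf V=0$ and add to the hard vertex an operator that emits the photon with amplitude $\omega\,\boldsymbol\varepsilon\cdot\mathbf d$. It leaves $\hat{\mathcal A}_n$, the masses, the charges and the magnetic moments unchanged. The derivation of (5.4) still applies, with this term included in $\Psi(0)$. Being a dipole wave, it generates

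$$
\omega\,\boldsymbol\varepsilon\cdot\mathbf d\;\frac{(xt)^{q-2}}{(q-2)!}
\tag{7.4}
$$

at every power $q\ge2$. The third tower is therefore structure dependent at every such power.

### 7.2 The first power beyond the LBK theorem

Let $\xi_T$ be the part of a vector $\xi$ orthogonal to $v_a$ and $v_b$. With all functions evaluated at $w=w_{ab}$, define

$$
\mathcal T^{(i)}_{ab}\,\xi=\Big(\frac{w\eta_i}2-\lambda_i\Big)\xi_T+\frac{\eta_i\;\xi\cdot u_{ba}}{w^2-1}\,u_{ab},
\tag{7.5}
$$

where $(\lambda_0,\eta_0)=(1,\eta)$ and $(\lambda_1,\eta_1)=(wr-1,\;r-\frac32\eta)$. For $b=a$, set $\mathcal T^{(0)}_{aa}=-\frac23$ and $\mathcal T^{(1)}_{aa}=0$. Let

$$
g_a=\sum_b\kappa_{ab}\,\mathcal T^{(0)}_{ab}(c_b-c_a),\qquad
h_a=\sum_b\kappa_{ab}\Big[\mathcal T^{(0)}_{ab}\big(\bar c_b-\bar c_a-\tfrac32c_a\big)-\mathcal T^{(1)}_{ab}c_b\Big].
\tag{7.6}
$$

Appendix B shows that, for any process,

$$
\mathcal S^{(2)}=\sum_aQ_a\left[\frac{f(\zeta_a,v_a)\,k\cdot\zeta_a}{2k\cdot v_a}+\frac{t_a}2f(\bar c_a,c_a)+f\big(t_ah_a-\tfrac12t_a^2g_a,\,v_a\big)\right]+O(t^0).
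\tag{7.7}
$$

For spinless particles, with $\eta'=d\eta/dw$, it also gives

$$
\begin{aligned}
\Psi^{(2)}_1=\sum_aQ_a\bigg\{&\frac{f(c_a,v_a)}{k\cdot v_a}\,k\cdot\partial_a-\sum_{b\ne a}\kappa_{ab}\,f\big(\mathcal T^{(0)}_{ab}(\partial_b-\partial_a),v_a\big)\\
&-\sum_{b\ne a}\frac{\kappa_{ab}}{m_a}\,f(v_b,v_a)\Big(\eta+\eta'\,\frac{k\cdot u_{ab}}{2k\cdot v_a}\Big)\bigg\}\hat{\mathcal A}_n .
\end{aligned}
\tag{7.8}
$$

The derivatives act only on $\hat{\mathcal A}_n$. These expressions give the $\omega\ln^2\omega$ and $\omega\ln\omega$ terms to all orders.

The double logarithm can be compared with the two-loop result of [11], as quoted in eqs. (1.12)–(1.14) of [10]. On our reading, that expression corresponds to replacing $\mathcal T^{(0)}$ by $\mathcal T^{(0)}+1$. This omits the field of the straight segments in (4.5). Our coefficient of $t^2$ contains the additional term

$$
\frac12\,f\Big(\sum_bQ_bc_b,\;\sum_a\kappa_{aa}v_a\Big).
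\tag{7.9}
$$

Unitarity requires this term. Without it, the example of Section 7.1 would contain $-\frac14x^2(t-i\pi)^2$ in place of $\frac12x^2(t-i\pi)^2$. Its phase would then have a term proportional to $x^2t$, which the Compton phase shift does not have.

### 7.3 Electron-line corrections to muon-electron scattering

In these corrections, considered at NLP in [5], soft photons couple to one incoming and one outgoing particle. The spin sum then simplifies at every power.

**Corollary.** Let $\hat{\mathcal M}=\sum_{\rm pol}|\hat{\mathcal A}|^2$. For one incoming and one outgoing charge, the two highest logarithms of $\hat{\mathcal M}_{n+1}$ at every power are determined by $\hat{\mathcal M}_n$ and its first derivatives. They do not depend on the magnetic moments other than through $\hat{\mathcal M}_n$. They are obtained by squaring the spinless version of (6.1), with $\hat{\mathcal A}_n$ replaced by $\hat{\mathcal M}_n^{1/2}$.

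*Proof.* Choose real photon polarisations. Since $w>1$, the functions (2.2) and all angular averages are real. The leading tower is thus a real number times $\hat{\mathcal A}_n$. The second tower enters only through its interference with the first.

Spin enters the second tower once, either through (2.6) or through the $O(\omega)$ part of (5.5). In (2.6) it appears as an infinitesimal Wigner rotation and a term proportional to $i\boldsymbol\sigma\cdot(\mathbf k\times\boldsymbol\varepsilon)$. In (5.5) it appears as $i\boldsymbol\sigma$ times a real vector [21]. These matrices are anti-Hermitian, and the remaining iterations multiply them by real functions. They therefore cancel in the interference, as does the constant $-i\pi$ in $t_a$.

What remains are real multiples of $\hat{\mathcal A}_n$ and $\partial_a\hat{\mathcal A}_n$. The claim follows from $2\,{\rm Re}\sum_{\rm pol}\hat{\mathcal A}_n^*\,\partial_a\hat{\mathcal A}_n=\partial_a\hat{\mathcal M}_n$. ∎

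In particular, (7.7) and (7.8) supply all logarithms of the real-virtual-virtual electron-line correction at one power beyond [5], with the same non-radiative input.

## 8 Conclusion

The all-order LBK theorem gives the first terms of two infinite towers of logarithms. We have shown that its input determines both towers completely, and that it does not determine a third. The proof combines the counting rule (3.4) with two recursions, one for classical trajectories and one for Compton rescattering.

The result concerns coefficients of an asymptotic expansion. It does not remove the structure-dependent term of order $\omega$, which exceeds the predicted terms of higher power. It does constrain any multi-loop calculation of a radiative amplitude at every order of its soft expansion. Massless charged particles and hard external photons introduce further momentum regions and are not covered.

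## Appendix A: Leading poles of the hard Compton amplitude

We drop the leg label. The infrared factor of Compton scattering is $e^{K_C/2\epsilon}$. Equation (2.3) with $w=1+k\cdot k'/m^2$ gives

$$
K_C=\frac{Q^2\,k\cdot k'}{6\pi^2m^2}+O(\omega^4).
$$

The difference $(k-k')\cdot v$ is of order $\omega^2/m$ and is expanded. After partial fractioning, a one-loop integral therefore depends on one of the two scales $\mp k\cdot v-i0$. The first type is fixed by the direct cut and the second by crossing. The argument of Section 5 then gives

$$
\frac{dC}{dt}=K_C\,C-\frac1{2\pi}\big(\mathcal U+\mathcal U^\times\big),\qquad \mathcal U=\int d\Phi\;C(t)\,C(t),
\tag{A.1}
$$

where $\times$ denotes the exchange $k\leftrightarrow-k'$, $\varepsilon\leftrightarrow\varepsilon'$.

**Locality.** The couplings $m,Q,\delta$ have no poles. Each $C_N$ with $N\ge1$ is therefore a contact term that is bilinear in the field strengths, parity even and crossing symmetric.

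At order $\omega^2$ the only possibilities are $\mathbf E\cdot\mathbf E'$ and $\mathbf B\cdot\mathbf B'$, because $\boldsymbol\sigma\cdot(\mathbf E\times\mathbf E')$ and $\boldsymbol\sigma\cdot(\mathbf B\times\mathbf B')$ are crossing odd. At order $\omega^3$, Maxwell's equations reduce every spin-independent structure to $\omega$ times one of the two allowed ones. This is crossing odd. No contact term can therefore begin with a spin-independent term of order $\omega^3$.

**The coefficient $C_1$.** Its leading term is spin independent, so we may average over the spin. Products of two spin-dependent terms first enter $\mathcal U$ at order $\omega^3$. Through $O(\omega)$, the spin-independent part of (5.5) equals the scalar amplitude [21]:

$$
C_0=2Q^2\Big[\varepsilon\cdot\varepsilon'-\frac{p\cdot\varepsilon\;p'\cdot\varepsilon'}{p\cdot k}+\frac{p\cdot\varepsilon'\;p'\cdot\varepsilon}{p\cdot k'}\Big]
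=-2Q^2\Big[\boldsymbol\varepsilon\cdot\boldsymbol\varepsilon'-\frac\omega m(\mathbf n\cdot\boldsymbol\varepsilon')(\mathbf n'\cdot\boldsymbol\varepsilon)+O(\omega^2)\Big].
\tag{A.2}
$$

The second form holds in the centre-of-mass frame, where $\mathbf n,\mathbf n'$ are the photon directions.

In $\mathcal U$ the recoil term is odd in the intermediate direction and averages to zero. With $s=(p+k)^2$,

$$
\mathcal U=\frac{2Q^4}{3\pi}\,\frac{\omega}{\sqrt s}\;\boldsymbol\varepsilon\cdot\boldsymbol\varepsilon'+O(\omega^3).
$$

To cross this expression, pass to the gauge $p\cdot\varepsilon=p\cdot\varepsilon'=0$. Put $\nu=p\cdot k$, $\nu'=p\cdot k'=\nu-k\cdot k'$ and $\mathcal F=k\cdot k'\,\varepsilon\cdot\varepsilon'-k\cdot\varepsilon'\,k'\cdot\varepsilon$. Through order $\omega^2$,

$$
\begin{aligned}
\mathcal U+\mathcal U^\times&=-\frac{2Q^4}{3\pi}\left[\frac{\nu'\,\varepsilon\cdot\varepsilon'+\mathcal F}{m^2+2\nu}-\frac{\nu\,\varepsilon\cdot\varepsilon'-\mathcal F}{m^2-2\nu'}\right]\\
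&=-\frac{2Q^4}{3\pi m^2}\left[2\mathcal F-\Big(k\cdot k'+\frac{4\nu\nu'}{m^2}\Big)\varepsilon\cdot\varepsilon'\right].
\end{aligned}
\tag{A.3}
$$

The term $k\cdot k'\,\varepsilon\cdot\varepsilon'$ is not a contact term. In (A.1) it cancels against $K_CC_0$, as locality demands. Using $\mathcal F=\mathbf B\cdot\mathbf B'-\mathbf E\cdot\mathbf E'$ and $\nu\nu'\,\varepsilon\cdot\varepsilon'/m^2=-\mathbf E\cdot\mathbf E'$, we obtain $C_1$ as stated in (5.6).

This result corresponds to polarisabilities $\alpha_E=\beta_M=4\alpha^2t/(3\pi m^3)$. Their sum agrees with the logarithm that Baldin's sum rule [22] produces from the Klein-Nishina cross section $\sigma_T(1-2\omega/m+\dots)$.

**Higher coefficients.** Equation (A.1) expresses $NC_N$ through $K_CC_{N-1}$ and the cuts of $C_iC_j$ with $i+j=N-1$. A cut adds one power of $\omega$, and $K_C$ adds two.

For $N=2$ the result is $O(\omega^3)$. Its $\omega^3$ term is built from the Thomson amplitude and the leading part of $C_1$, so it is spin independent. It vanishes by locality, and hence $C_2=O(\omega^4)$.

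For $N\ge3$ we use induction. If $i=0$ or $j=0$, the other factor is $O(\omega^{N+1})$. Otherwise the factors are at least $O(\omega^{i+1})$ and $O(\omega^{j+1})$. In both cases the cut is $O(\omega^{N+2})$, and so is $K_CC_{N-1}$. This proves (5.6).

## Appendix B: The recursions at second order

**Angular averages.** Work in the rest frame of $a$, with $-v_b=(w,\mathbf V)$. Put $y=w-|\mathbf V|\cos\theta$, where $\theta$ is the angle between $\mathbf k'$ and $\mathbf V$. The variable $y$ is uniformly distributed on $[e^{-\chi},e^\chi]$. Hence, for $i=0,1$,

$$
\langle\ln^iy\rangle=\lambda_i,\qquad \Big\langle\frac{\sin^2\theta}{y}\ln^iy\Big\rangle=\eta_i .
$$

For a vector $e$ orthogonal to $v_a$, let $f'$ be built from $k'$ and the projection of $e$ transverse to $\mathbf k'$. Evaluating the cases $\xi=v_a,v_b,\xi_T$ gives

$$
\Big\langle\ln^iy\;\frac{f'(\xi,v_b)}{k'\cdot v_b}\Big\rangle=e\cdot\mathcal T^{(i)}_{ab}\,\xi .
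\tag{B.1}
$$

**The trajectory.** For $w_{ab}>1$ we can use the representation $G(Y)=\int d^3k'\,e^{-k'\cdot Y}/[(2\pi)^32\omega']$. It expresses the field of leg $b$ through its emission factor.

By (4.6), the self-field of a displacement $\tau^s$ is $\cos\pi s$ times the field of the reflected ray, which has $w=1$. Only the first order in $s$ is needed here. The term $b=a$ is therefore included by setting $w=1$.

The zeroth-order field is purely electric, so $\dot z_a^{(1)}$ produces no force orthogonal to $v_a$. Using charge conservation, we find

$$
e\cdot\ddot z_a^{(2)}=-\sum_b\kappa_{ab}\int_0^\infty d\omega'\,\omega'^2e^{-\omega'\tau}\Big\langle\frac{f'\big(\zeta_b(k')-z_a^{(1)}(\tau),\,v_b\big)}{k'\cdot v_b}\Big\rangle .
\tag{B.2}
$$

The frequency integral gives $2/\tau^3$ and replaces $t_b$ by $\frac32-\ln\bar\mu\tau+\ln y$. With (B.1), the part of $z_a^{(2)}$ orthogonal to $v_a$ is $(g_a\ln\bar\mu\tau+h_a)/\tau$.

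Up to terms without logarithms, the emission factor is

$$
\mathcal S^{(2)}=-\sum_aQ_a\int d\tau\,e^{\tau k\cdot v_a}\Big[f(z_a^{(2)},v_a)+\tfrac12\,k\cdot z_a^{(1)}f(z_a^{(1)},v_a)+\tfrac12f(z_a^{(1)},\dot z_a^{(1)})\Big].
$$

Taking the finite part with (4.6) gives (7.7).

**The rescattering term.** Insert (2.6) into (5.4) at $t=0$, and expand $\hat H(p')=\hat H+(k-k')\cdot\partial_a\hat H$. The derivative terms need only the Thomson kernel. Charge conservation and (B.1) then give the first line of (7.8).

For the remaining terms, use (A.2) in the rest frame of $p_a+k$, together with $\eta'=(2-3w\eta)/(w^2-1)$. The contribution of the pair $(a,b)$ is

$$
Q_a\kappa_{ab}\frac{f(v_b,v_a)}{k\cdot v_a}\left[\frac{m_a}{\sqrt s}\;\eta\Big(w-\frac{k\cdot u_{ab}}{m_a}\Big)+\eta'\,\frac{k\cdot u_{ab}}{2m_a}\right]\hat{\mathcal A}_n .
$$

Its leading term is the logarithm in (2.7). With $\sqrt s=m_a+k\cdot v_a+\dots$, its next term is the second line of (7.8).
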